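\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\def\GL{\mathop{\rm GL}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\sign{\mathop{\rm sign}\nolimits}
\def\fp{\mathop{\rm fp}\nolimits}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\D{\Delta}
\def\wt{\widetilde}
\def\ab{{\bf a}}
\def\xb{{\bf x}}
\def\Bb{{\bf B}}

\def\Qb{{\mathbb Q}}
\def\Cb{{\mathbb C}}
\def\Hb{{\mathbb H}}
\def\Rb{{\mathbb R}}
\def\Zb{{\mathbb Z}}

\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4
\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\begin{document}

\title{{\bf The Godbillon-Vey cocycle and Rademacher functions
as constants of integration}}
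\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{CMmha, CM} Connes and Moscovici carried the Godbillon-Vey class
over from foliations to modular forms, where it becomes a $2$-cocycle
$\wt{GV}$ on $\GL^+(2,\Qb)$ given by regularized periods. Their
transgression theorem \cite[Thm.~4]{CM} compares it with the Petersson
cocycle $e$, which represents the Euler class. It asserts that on
$\SL(2,\Qb)$ the sum $\frac12 \Re \wt{GV} + e$ is the coboundary of exactly
one function, an explicit extension $\wt\Phi$ of the Rademacher function.

Their proof, the only one known to us, first identifies the cohomology
class of $\Re \wt{GV}$, which shows that some such function exists. The
function is then determined one subgroup at a time. On $\SL(2,\Zb)$ this is
done by Asai's splitting theorem \cite{As}. On the Borel subgroup a
calculation gives it up to a character. The character is removed by means
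of the formula for $\Re \wt{GV}$ in Rademacher-Dedekind sums proved in
\cite{CMmha}.
\medskip

In this paper we give a direct proof that needs none of these steps. The
logarithm of the discriminant $\D$ supplies functions $M_\g$ on the upper
half plane which, by their definition, satisfy
$$
M_{\g_1\g_2}(z) \, = \, M_{\g_1}(\g_2 z) + M_{\g_2}(z) + e(\g_1,\g_2) \, .
$$
The transgression formula is the real part of the constant term of this
identity at $i\infty$. The only fact about modular forms that enters is
that the product $q\prod(1-q^n)^{24}$ has weight $12$. In particular we
assume neither Dedekind's transformation formula for $\log\eta$ nor any
property of Dedekind sums. These sums come out of a Riemann sum
(Lemma~\ref{rad}). The formula is obtained on the whole of $\GL^+(2,\Qb)$
(Theorem~\ref{main}), and its proof is complete by the end of Section~2.
In Section~3 we replace the Riemann sum by Euler-Maclaurin summation and
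prove the other two theorems of Connes and Moscovici
\cite[Thms.~12, 13]{CM}, which concern Eisenstein series of arbitrary
weight. This dispenses with the Mellin transform and with the period
formulae of Stevens \cite{Ste} and Nakamura \cite{Nak} quoted there.
\medskip

The tools are classical. The logarithm of $\D$ is already used in
\cite[Prop.~3]{CM}, at an interior base point, to find the cohomology
class, and on $\SL(2,\Zb)$ the displayed identity is the usual route to
Rademacher's composition law \cite{RG}. Radial limits at rational points go
back to Riemann, and Lemma~\ref{rad} and its application to $\log\eta$ are
in substance Dedekind's (\cite{De}, cf.~\cite[Ch.~6]{RG}); for recent uses
with other modular forms see \cite{SVY, Mu}. The normalization of
primitives at the cusp is the regularization of \cite{St}, in the form
found in \cite[\S 4]{Br} and \cite[\S 2.2]{Sa}. The use of Euler-Maclaurin
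summation for the asymptotics of $q$-series follows Zagier \cite{Za}. Our
contribution is to derive the transgression theorems from these tools by
taking constant terms.
\bigskip

\tableofcontents

\section{The two cocycles}

This section fixes the notation, recalls from \cite[\S 2.3]{CM} the
cocycles to be compared, and writes the first of them as a difference of
two primitives.

\subsection{Primitives normalized at the cusp}

For $\g = \sm abcd \in \GL^+(2,\Rb)$ and $z$ in the upper half plane $\Hb$,
put $j(\g,z) = cz+d$. The action in weight $m$ is
$$
(f|\g)(z) \, = \, (\det\g)^{m/2} \, j(\g,z)^{-m} f(\g z) \, .
$$
Let $B(\Qb)$ be the upper triangular subgroup of $\GL^+(2,\Qb)$, and let
$B^+(\Qb)$ consist of its elements with positive diagonal. Every
$\g\in\GL^+(2,\Qb)$ can be written as
\begin{equation} \label{fact}
\g \, = \, \s\b \, , \qquad \s\in\SL(2,\Zb) \, , \quad \b\in B^+(\Qb) \, .
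\end{equation}
Indeed, the first column of $\g$ is a positive multiple of a primitive
integer vector, which one takes as the first column of $\s$.

If a function $f$ on $\Hb$ has an expansion
\begin{equation} \label{four}
f(z) \, = \, \sum_{n\geq 0} a_n \, e^{2\pi i nz/N}
\end{equation}
for some $N \geq 1$, we set $\ab_0(f) = a_0$, $\ \wt f = f - a_0$, and
$$
I_f(z) \, = \, \ab_0(f)\, z \, - \int_z^{i\infty} \wt f(w)\, dw \, .
$$
Any primitive of $f$ is of the form $I_f + C$, and so equals
$\ab_0(f)\, z + C + o(1)$ as $\Im z\to\infty$. We call $C$ its
\textit{constant term}.

\subsection{The Godbillon-Vey and Petersson cocycles}

The discriminant $\D(z) = q\prod_{n\geq1}(1-q^n)^{24}$, $q = e^{2\pi iz}$,
satisfies $\D|\s = \D$ in weight $12$ for all $\s\in\SL(2,\Zb)$. For
$\g\in\GL^+(2,\Qb)$ let
\begin{equation} \label{mu}
\mu_\g \, = \, \frac{1}{12\pi i}\,\frac{d}{dz}\log\frac{\D|\g}{\D} \, .
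\end{equation}
In the notation of (\ref{fact}) we have $\mu_\g = \mu_\b$, so $\mu_\g$ has
an expansion (\ref{four}). The same holds for the weight $2$ translate
$\mu_{\g_1}|\g_2 = \mu_{\g_1\g_2} - \mu_{\g_2}$.

With $f = \mu_{\g_1}$ and $z_0\in\Hb$, the regularized Godbillon-Vey
cocycle is
$$
\wt{GV}(\g_1,\g_2) \, = \int_{z_0}^{\g_2z_0} f\,dz \,
+ \, z_0\,\ab_0(f - f|\g_2) \,
+ \int_{z_0}^{i\infty}\big(\wt{f|\g_2} - \wt f\,\big)\,dz \, .
$$
The first term is $I_f(\g_2z_0) - I_f(z_0)$, and the other two add up to
$I_f(z_0) - I_{f|\g_2}(z_0)$. Since $I_f\circ\g_2$ and $I_{f|\g_2}$ have the
same derivative, it follows that
\begin{equation} \label{GV}
I_{\mu_{\g_1}}(\g_2z) \, = \, I_{\mu_{\g_1}|\g_2}(z) + \wt{GV}(\g_1,\g_2)
\qquad \text{for all } z\in\Hb \, .
\end{equation}

Logarithms of numbers are taken with $\arg = \Im\log\in[-\pi,\pi)$. The
function $j(\g,\cdot)$ is either constant or nowhere real, so its logarithm
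is holomorphic. The Petersson cocycle (\cite{Pet, As}) is the integer
\begin{equation} \label{e}
e(\g_1,\g_2) \, = \, \frac{1}{2\pi i}\big(\log j(\g_1,\g_2z)
+ \log j(\g_2,z) - \log j(\g_1\g_2,z)\big) \, ,
\end{equation}
which by continuity does not depend on $z$.

\section{Transgression within the Euler class}

We work with the holomorphic function
\begin{equation} \label{L}
L(z) \, = \, \frac{z}{12} + \frac{1}{\pi i}\sum_{n\geq1}\log(1-q^n) \, ,
\end{equation}
which satisfies $\exp(24\pi iL) = \D$ and $L(z) = z/12 + o(1)$ as
$\Im z\to\infty$. We first find the limit of its real part at a rational
point, and then prove the transgression formula.

\subsection{Dedekind sums as radial limits}

Let $\Bb_1$ be the function of period $1$ with $\Bb_1(x) = x-\frac12$ for
$0<x<1$ and $\Bb_1(0) = 0$. For coprime integers $a,c$ with $c\geq1$, the
Dedekind sum is
$$
s\Big(\frac ac\Big) \, = \, \sum_{r=1}^{c-1}
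\Bb_1\Big(\frac rc\Big)\,\Bb_1\Big(\frac{ar}{c}\Big) \, .
$$

\begin{lemma} \label{rad}
$\displaystyle \quad \lim_{y\to0^+}\Re L\Big(\frac ac + iy\Big) \, = \,
\frac{a}{12c} - s\Big(\frac ac\Big) \, .$
\end{lemma}

\begin{proof}
Put $g_n(t) = \frac1\pi\arg\big(1 - e^{2\pi ina/c}\,e^{-2\pi t}\big)$ for
$t>0$, so that
$$
\Re L\Big(\frac ac + iy\Big) \, = \, \frac{a}{12c} + \sum_{n\geq1} g_n(ny)\, .
$$
We have $g_{n+c} = g_n$ and $g_{-n} = -g_n$, whence $g_n = 0$ if $c$
divides $n$. For $0<r<c$, the function $g_r$ is smooth on $[0,\infty)$, and
both $g_r$ and $g_r'$ are $O(e^{-2\pi t})$. Moreover
$g_r(0) = \Bb_1(ar/c)$, because
$1-e^{2\pi i\theta} = 2\sin(\pi\theta)\,e^{\pi i(\theta-1/2)}$.
Pairing $n = kc+r$ with $n = kc+c-r$ and applying the mean value theorem,
we get
\begin{align*}
\sum_{n\geq1} g_n(ny) \, &= \, \frac12\sum_{r=1}^{c-1}\,\sum_{k\geq0}
\Big(g_r\big((kc+r)y\big) - g_r\big((kc+c-r)y\big)\Big) \\
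&= \, \sum_{r=1}^{c-1}\Big(\frac rc-\frac12\Big)
\sum_{k\geq0} cy\; g_r'(t_{r,k}) \, ,
\end{align*}
where $kcy\leq t_{r,k}\leq(k+1)cy$. The inner sum is a Riemann sum of mesh
$cy$. As $y\to0$ it tends to $\int_0^\infty g_r'(t)\,dt = -\Bb_1(ar/c)$.
\end{proof}

\subsection{The transgression formula}

The extended Rademacher function of \cite{CM} is given, for
$\s = \sm abcd\in\SL(2,\Zb)$, by
\begin{equation} \label{Rs}
\wt\Phi(\s) \, = \,
\begin{cases}
\dfrac{b}{12d} + \dfrac{1-\sign(d)}{4} & \text{if } c = 0 \, , \\[3mm]
\dfrac{a+d}{12c} - \sign(c)\Big(\dfrac14 + s\Big(\dfrac{a}{|c|}\Big)\Big)
& \text{if } c\neq0 \, ,
\end{cases}
\end{equation}
and on $\GL^+(2,\Qb)$, through the factorization (\ref{fact}),
by\footnote{In \cite{CM} the factor $\b$ is nominally allowed a negative
diagonal, and then contributes a further $\frac12$. For $\s=\b=-I$ this
would give $\wt\Phi(I)=1$, so the diagonal has to be taken positive, as it
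is in the proof given there.}
\begin{equation} \label{Rq}
\wt\Phi(\s\b) \, = \, \wt\Phi(\s) + \frac{b'}{12d'} \, , \qquad
\b = \begin{pmatrix} a' & b' \\ 0 & d' \end{pmatrix}\in B^+(\Qb) \, .
\end{equation}
The proof below also shows that (\ref{Rq}) does not depend on the choice of
the factorization.

\begin{theorem} \label{main}
For all $\g_1,\g_2\in\GL^+(2,\Qb)$,
\begin{equation} \label{TF}
\frac12\Re\wt{GV}(\g_1,\g_2) + e(\g_1,\g_2) \, = \,
\wt\Phi(\g_1\g_2) - \wt\Phi(\g_1) - \wt\Phi(\g_2) \, .
\end{equation}
The restriction of $\wt\Phi$ is the only real function on $\SL(2,\Qb)$ that
satisfies this identity for all $\g_1,\g_2\in\SL(2,\Qb)$.
\end{theorem}

\begin{proof}
By (\ref{mu}), the function
$$
M_\g(z) \, = \, L(\g z) - L(z) - \frac{1}{2\pi i}\log j(\g,z)
$$
is a primitive of $\frac12\mu_\g$. Let $C(\g)$ be its constant term, so
that $M_\g = \frac12 I_{\mu_\g} + C(\g)$. By (\ref{e}),
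\begin{equation} \label{M}
M_{\g_1\g_2}(z) \, = \, M_{\g_1}(\g_2z) + M_{\g_2}(z) + e(\g_1,\g_2) \, .
\end{equation}
By (\ref{GV}), the constant term of $M_{\g_1}(\g_2z)$ is
$C(\g_1) + \frac12\wt{GV}(\g_1,\g_2)$. Taking constant terms in (\ref{M})
therefore gives
\begin{equation} \label{C}
\frac12\wt{GV}(\g_1,\g_2) + e(\g_1,\g_2) \, = \,
C(\g_1\g_2) - C(\g_1) - C(\g_2) \, .
\end{equation}
To obtain (\ref{TF}) we check that $\Re C = \wt\Phi$.
\smallskip

Let $\s = \sm abcd\in\SL(2,\Zb)$. Since $\mu_\s = 0$, the function $M_\s$
is identically $C(\s)$. If $c = 0$, then $\s z = z + b/d$ and $d = \pm1$,
so $M_\s = \frac{b}{12d} - \frac{\log d}{2\pi i} = \wt\Phi(\s)$.
If $c\neq0$, we evaluate $M_\s$ at
\begin{equation} \label{path}
z = -\frac dc + \frac{i}{c^2y} \, , \qquad \text{where} \qquad
\s z = \frac ac + iy \, , \quad j(\s,z) = \frac{i}{cy} \, ,
\end{equation}
and let $y\to0^+$. Lemma \ref{rad} and the oddness of $s$ give
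$$
\Re C(\s) \, = \, \frac{a}{12c} - \sign(c)\,s\Big(\frac{a}{|c|}\Big)
+ \frac{d}{12c} - \frac{\sign(c)}{4} \, = \, \wt\Phi(\s) \, .
$$
Next let $\b$ be as in (\ref{Rq}). Since $j(\b,z) = d'>0$, we have
$e(\s,\b) = 0$, and (\ref{M}) yields, as $\Im z\to\infty$,
\begin{equation} \label{sb}
M_{\s\b}(z) \, = \, C(\s) + \frac{1}{12}\Big(\frac{a'z+b'}{d'} - z\Big)
- \frac{\log d'}{2\pi i} + o(1) \, .
\end{equation}
Hence $\Re C(\s\b) = \wt\Phi(\s) + b'/(12d')$, which is (\ref{Rq}).
\smallskip

Finally, two solutions of (\ref{TF}) on $\SL(2,\Qb)$ differ by a
homomorphism to $\Rb$. This group is generated by the matrices $\sm 1t01$
and $\sm 10t1$. Each of them is conjugate to its own fourth power, by
${\rm diag}(2,\frac12)^{\pm1}$, so the homomorphism vanishes.
\end{proof}

\begin{remark}
{\rm For $\s \in \SL(2,\Zb)$ the constant $M_\s$ is real, because
$\exp(24\pi iM_\s) = 1$. Thus $M_\s = \wt\Phi(\s)$, and Dedekind's
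transformation formula has been proved along the way. By (\ref{C}) and
(\ref{sb}), one also has
$\Im\wt{GV}(\g_1,\g_2) = \lambda(\g_1\g_2)-\lambda(\g_1)-\lambda(\g_2)$,
where $\lambda(\s\b) = \frac1\pi\log d'$. So the identification of the
classes of $\Re\wt{GV}$ and $\Im\wt{GV}$ as $-2[e]$ and $0$
(cf.~\cite[Prop.~3]{CM}) is here a consequence of the proof.}
\end{remark}

\section{Transgression in higher weight}

The substitution (\ref{path}) also evaluates the transgressed cocycles
attached in \cite[\S 4.2]{CM} to Eisenstein series. The radial limit may
now diverge, and we replace it by its finite part.

\subsection{The Eisenstein cocycle}

Let $B_\nu$ be the Bernoulli polynomials, and for $\nu\geq1$ let
\begin{equation} \label{Ber}
\Bb_\nu(x) \, = \, -2\,\nu!\;\Re\sum_{n\geq1}
\frac{e^{2\pi inx}}{(2\pi in)^\nu}
\end{equation}
be the periodic Bernoulli functions, the real part being taken term by
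term. Thus $\Bb_\nu(-x) = (-1)^\nu\Bb_\nu(x)$, and
$\Bb_\nu(x) = B_\nu(x-[x])$ except that $\Bb_1$ vanishes on $\Zb$.

Fix $m\geq2$ and $\xb = (x_1,x_2)\in\Qb^2/\Zb^2$, with $\xb\neq0$ if
$m = 2$. The Eisenstein series denoted $\phi^{(m)}_\xb$ in \cite{CM} is
$$
\phi_\xb(z) \, = \, \frac{(m-1)!}{(2\pi i)^m}
\sum_{(n_1,n_2)\in\Zb^2\setminus0}
\frac{e^{2\pi i(n_2x_1-n_1x_2)}}{(n_1z+n_2)^m} \, ,
$$
summed by Hecke's method if $m = 2$. We use two classical facts about it
(\cite{He}; cf.~\cite[\S 2.4]{St}, \cite[\S 2]{Nak}). One is that
$\phi_\xb|\s = \phi_{\xb\s}$ in weight $m$, for $\s\in\SL(2,\Zb)$. The other
is the Fourier expansion
\begin{equation} \label{FE}
\begin{gathered}
\phi_\xb \, = \, -\frac{\Bb_m(x_1)}{m} + E_\xb + (-1)^mE_{-\xb} \, , \\
E_\xb(z) \, = \sum_{u\in x_1+\Zb,\ u>0} u^{m-1}
\sum_{n\geq1}e^{2\pi in(uz+x_2)} \, ,
\end{gathered}
\end{equation}
whose three terms come from $n_1 = 0$, $n_1<0$ and $n_1>0$.

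Let $W$ be a finite dimensional real representation of $\GL^+(2,\Rb)$. Let
$F$ be a polynomial of degree at most $m-2$, with coefficients in $W$, such
that
\begin{equation} \label{cov}
(\det\g)^{1-m/2}\,j(\g,z)^{m-2}F(\g z) \, = \, \g\cdot F(z) \, .
\end{equation}
The two cases considered in \cite{CM} are
\begin{equation} \label{two}
(zT_1+T_2)^{m-2} \qquad \text{and, for } m = 2n, \qquad
(zT_1+T_2)^{n-1}(zT_3+T_4)^{n-1} \, .
\end{equation}
There $\g$ acts by the substitution
$(T_1,T_2)\mapsto(aT_1+cT_2,\,bT_1+dT_2)$, and likewise on $(T_3,T_4)$,
followed by multiplication by $(\det\g)^{1-m/2}$.

The analogue of $I_f$ is the primitive of $Ff$ given by
$$
J_f(z) \, = \, \ab_0(f)\,\check F(z) - \int_z^{i\infty}F(w)\wt f(w)\,dw\, ,
\qquad \check F(z) = \int_0^zF(w)\,dw \, .
$$
Grouping its five terms as we did for (\ref{GV}), the transgressed cocycle
of \cite[\S 4.2]{CM} reads
\begin{equation} \label{Psi}
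\Psi^{(m)}_\xb(\g) \, = \, J_{\phi_\xb}(\g z) - \g\cdot J_{\phi_\xb|\g}(z)
\, \in \, W\otimes\Cb \, , \qquad \g\in\GL^+(2,\Qb) \, .
\end{equation}
The derivative of the right hand side in $z$ vanishes by (\ref{cov}). The
generalized Rademacher function is
$\Phi^{(m)}_\xb = \Re\Psi^{(m)}_\xb$.

\subsection{Higher Dedekind sums as finite parts}

If $A(y) = P(1/y) + o(1)$ as $y\to0^+$, where $P$ is a polynomial, we write
$\fp A = P(0)$. The following standard lemma (cf.~\cite{Za}) takes the
place of the Riemann sum.

\begin{lemma} \label{EM}
Let $g$ be smooth on $[0,\infty)$ and, with all its derivatives,
exponentially decreasing. For $0<\a\leq1$ and an integer $p\geq0$, as
$h\to0^+$,
$$
\sum_{n\geq0}(n+\a)^p\,g\big((n+\a)h\big) \, = \,
\frac{1}{h^{p+1}}\int_0^\infty t^pg(t)\,dt
- \frac{B_{p+1}(\a)}{p+1}\,g(0) + O(h) \, .
$$
\end{lemma}

\begin{proof}
Take $f(t) = t^pg(ht)$ and $K = p+2$ in the Euler-Maclaurin formula
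$$
\sum_{n\geq0}f(n+\a) = \int_0^\infty f\,dt
- \sum_{\nu=1}^{K}\frac{B_\nu(\a)}{\nu!}f^{(\nu-1)}(0)
- \int_0^\infty\frac{\Bb_K(\a-t)}{K!}f^{(K)}(t)\,dt \, ,
$$
which results from integrating its last term by parts $K$ times. Here
$f^{(\nu)}(0) = 0$ for $\nu<p$ and $f^{(p)}(0) = p!\,g(0)$, while
$f^{(p+1)}(0)$ and $\int_0^\infty|f^{(p+2)}|\,dt$ are constant multiples
of $h$.
\end{proof}

For coprime $a,c$ with $c\geq1$, and $k,\ell\geq1$, the higher
Rademacher-Dedekind sum is
$$
S^{(\ell,k)}_\xb\Big(\frac ac\Big) \, = \, \frac{1}{\ell k}
\sum_{r=0}^{c-1}\Bb_\ell\Big(\frac{x_1+r}{c}\Big)\,
\Bb_k\Big(x_2 + a\,\frac{x_1+r}{c}\Big) \, .
$$

\begin{proposition} \label{fin}
If $k,p\geq0$ are integers with $k+p = m-2$, then
$$
\fp\,\Re\int_{a/c+iy}^{i\infty}\Big(z-\frac ac\Big)^k\,\wt{\phi_\xb}(z)\,dz
\, = \, -(-1)^k\,c^{\,p}\,S^{(p+1,k+1)}_\xb\Big(\frac ac\Big) \, .
$$
\end{proposition}

\begin{proof}
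For $\theta\in\Rb/\Zb$ and $t>0$ put
$$
g_\theta(t) \, = \, \Re\int_{it}^{i\infty}w^k
\sum_{n\geq1}e^{2\pi in(w+\theta)}\,dw \, .
$$
On summing the geometric series one sees that the integrand is regular at
$w = 0$, unless $k = 0$ and $\theta = 0$. In that case the integral is
purely imaginary and $g_\theta = 0$. So $g_\theta$ always satisfies the
hypothesis of Lemma \ref{EM}. Termwise integration (with Abel's theorem if
$k = 0$) and (\ref{Ber}) give
$$
g_\theta(0) \, = \, \sum_{n\geq1}\Re\,
\frac{k!\,e^{2\pi in\theta}}{(-2\pi in)^{k+1}}
\, = \, \frac{(-1)^k}{2}\,\frac{\Bb_{k+1}(\theta)}{k+1} \, .
$$
Substituting $z = a/c + w/u$ in the term of index $u$ of (\ref{FE}), we
find
$$
\Re\int_{a/c+iy}^{i\infty}\Big(z-\frac ac\Big)^kE_\xb(z)\,dz \, =
\sum_{u\in x_1+\Zb,\ u>0}u^p\,g_{x_2+au/c}(uy) \, .
$$
Write $u = c(n+\a)$, where $n\geq0$ and $\a$ runs over the representatives
in $(0,1]$ of the $c$ classes $(x_1+r)/c$ modulo $1$. For such $\a$, the
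value $B_{p+1}(\a)$ is the left limit $\Bb_{p+1}(\a-0)$. By Lemma \ref{EM}
with $h = cy$, the finite part of the last sum is
$$
-\frac{(-1)^kc^{\,p}}{2}\,\sum_\a\frac{\Bb_{p+1}(\a-0)}{p+1}\,
\frac{\Bb_{k+1}(x_2+a\a)}{k+1} \, .
$$
Changing $\xb$ to $-\xb$ changes the classes $\a$ to $-\a$. By the parity
of the $\Bb_\nu$, the term $(-1)^mE_{-\xb}$ therefore contributes the same
expression with $\Bb_{p+1}(\a+0)$ in place of $\Bb_{p+1}(\a-0)$. The mean
of these two limits is $\Bb_{p+1}(\a)$, and the result follows.
\end{proof}

\begin{theorem} \label{high}
Let $m$, $\xb$ and $F$ be as above.

$1^0$. If $\b = \sm ab0d\in B(\Qb)$, then
$$
\Phi^{(m)}_\xb(\b) \, = \, -\frac{\Bb_m(x_1)}{m}\int_0^{b/d}F(t)\,dt \, .
$$

$2^0$. If $\s = \sm abcd\in\SL(2,\Zb)$ and $c>0$, then
\begin{align*}
\Phi^{(m)}_\xb(\s) \, = \,
&-\frac{\Bb_m(x_1)}{m}\int_0^{a/c}F(t)\,dt \,
- \, \frac{\Bb_m(ax_1+cx_2)}{m}\int_{-d/c}^0\s\cdot F(t)\,dt \\
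&+\sum_{k=0}^{m-2}(-1)^k\,S^{(m-k-1,k+1)}_\xb\Big(\frac ac\Big)\,
\frac{c^{\,m-k-2}}{k!}\,F^{(k)}\Big(\frac ac\Big) \, .
\end{align*}
\end{theorem}

\begin{proof}
$1^0$. By (\ref{Psi}), the polynomial
$\ab_0(\phi_\xb)\,\check F(\b z) - \ab_0(\phi_\xb|\b)\,\b\cdot\check F(z)$
tends to $\Psi^{(m)}_\xb(\b)$ as $z\to i\infty$ along the imaginary axis.
It is therefore constant, and its value at $z = 0$ is
$\ab_0(\phi_\xb)\,\check F(b/d)$.
\smallskip

$2^0$. In (\ref{Psi}) choose $z$ as in (\ref{path}), and take real parts
and finite parts. Since $\check F(z)$ is a polynomial in $1/y$,
$$
\fp J_{\phi_\xb|\s}(z) \, = \, \ab_0(\phi_{\xb\s})\,\check F(-d/c) \, .
$$
Taylor's formula for $F$ at $a/c$ and Proposition \ref{fin} show that
$\fp\Re J_{\phi_\xb}(\s z)$ is $\ab_0(\phi_\xb)\,\check F(a/c)$ plus the
sum over $k$ in the statement. The values of $\ab_0$ are given by
(\ref{FE}).
\end{proof}

For the first polynomial in (\ref{two}), the factor
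$c^{\,m-k-2}F^{(k)}(a/c)/k!$ equals
$$
\binom{m-2}{k}\,T_1^k\,(aT_1+cT_2)^{m-k-2} \, ,
$$
and for the second it equals
$$
\sum_{k_1+k_2=k}\binom{n-1}{k_1}\binom{n-1}{k_2}\,
T_1^{k_1}(aT_1+cT_2)^{n-k_1-1}\,T_3^{k_2}(aT_3+cT_4)^{n-k_2-1} \, .
$$
These two cases of Theorem \ref{high} are Theorems 12 and 13 of \cite{CM}.

\begin{remark}
{\rm The definition printed in \cite{CM} gives $\Bb_1(0) = -\frac12$. This
makes no difference to Theorem \ref{main}, but Theorem \ref{high} requires
$\Bb_1(0) = 0$. Take $m = 2$, $F = 1$, $\xb = (0,\frac13)$ and
$\s = \sm 0{-1}10$. Both $\phi_\xb$ and $\phi_{\xb\s}$ are real on the
imaginary axis, so (\ref{Psi}) at $z = i$ gives $\Phi^{(2)}_\xb(\s) = 0$,
while the right hand side in $2^0$ is $\Bb_1(0)\,\Bb_1(\frac13)$.}
\end{remark}

\end{document}
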